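\documentclass[12pt,letterpaper]{article}
\usepackage{jheppub}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}

\title{Entanglement entropy, null energy, and a lower bound on the area term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We consider the universal area term in the entanglement entropy across a plane, for a gapped QFT obtained by a relevant deformation of a CFT in three, four or five dimensions. When finite, this term is an integral of the spin-0 spectral function of the energy-momentum tensor, and its sign is known. We show that the averaged null energy condition bounds its magnitude from below by an explicit functional of the spin-2 spectral function. The inequality is non-perturbative and involves only two-point functions. It implies that the area coefficient is at least a universal constant times $C_T M^{d-2}$, where $C_T$ is the UV central charge and $M$ is the gap. In three dimensions it also bounds the product of the area and curvature coefficients from below by a multiple of $C_T^2$. We check the identity behind these bounds by a direct computation for a free massive scalar.
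}

\begin{document}
\maketitle

\section{Introduction}

Entanglement entropy is a useful probe of renormalization group flows. Its leading term is proportional to the area of the entangling surface and depends on the UV cutoff \cite{Bombelli,Srednicki}. In a theory with a mass scale, however, part of the area coefficient is independent of the cutoff \cite{HW}. This part measures the entanglement lost between the UV and the IR.

Rosenhaus and Smolkin \cite{RS} found a non-perturbative expression for it by taking the entangling surface $\Sigma$ to be a plane. Casini, Mazzitelli and Test\'e \cite{CMT} related their result to the Adler--Zee formula \cite{Adler,Zee} and wrote it as
\be \label{eq:area}
S=-\sigma\,\A_\Sigma~,\qquad \sigma=\frac{2\pi\alpha_d}{(d-1)(d-2)}\int_0^\infty \dd\mu\; c^{(0)}(\mu)~.
\ee
Here $c^{(0)}$ is the spin-0 spectral function of the energy-momentum tensor \cite{CFL}, $\A_\Sigma$ is the area, and $\alpha_d$ is a positive constant given below. This formula has been checked holographically \cite{CTTholo} and extended to spheres in de Sitter space \cite{BCS}. It shows that $\sigma\ge0$. The same sign follows from strong subadditivity in three dimensions \cite{CH} and from relative entropy in any dimension \cite{CTTrel}.

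In two dimensions much more is true. The integral of $c^{(0)}$ is the change in the central charge \cite{CFL}, so in a gapped theory it is fixed by the UV fixed point. For $d>2$ the UV central charge $C_T$ is carried by a second spectral function, $c^{(2)}$, and spectral positivity allows $c^{(0)}$ to be arbitrarily small at fixed $c^{(2)}$. The results above therefore leave open whether a theory with many degrees of freedom can acquire a large gap while its area term hardly changes.

In this paper we show that it cannot. We construct from $c^{(2)}$ a running central charge $C(r)$, with $C(0)=C_T$, and derive
\be \label{eq:mainIntro}
\sigma\;\ge\;\frac{\pi\,\Omega_d}{2d(d^2-1)}\int_0^\infty\frac{\dd r}{r^{d-1}}\;\frac{\big(rC'(r)\big)^2}{d\,C(r)-rC'(r)}~,
\qquad \Omega_d=\frac{2\pi^{d/2}}{\Gamma(d/2)}~.
\ee
Any running of $C$ thus costs a definite amount of area term. If the theory has a gap $M$, then $C$ must run to zero, and we find
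\be \label{eq:gapIntro}
\sigma\ge\frac{\pi^2}{192}\,C_T\,M\quad(d=3)~,\qquad\qquad \sigma\ge\frac{\pi^3}{10125}\,C_T\,M^2\quad(d=4)~,
\ee
with a similar result for $d=5$. The dependence on $C_T$ and $M$ is optimal, although we do not claim that the constants are. To our knowledge, no lower bound of this kind was previously known for $d>2$.

Our tool is the averaged null energy condition (ANEC). We use two ideas from earlier work. Hartman and Mathys evaluated the averaged null energy in states created by the energy-momentum tensor on one side of a null plane. They obtained proofs of the $c$- and $a$-theorems \cite{HMa,HM2d} and a sum rule for the four-dimensional $c$ anomaly \cite{HMc}; see \cite{HMS} for a recent refinement with Stergiou. C\'ordova, Maldacena and Turiaci bounded OPE coefficients in a CFT by letting a scalar state interfere with an energy-momentum tensor state \cite{CMTur}. In general, the matrix elements that enter such arguments are three-point functions, which are not known along a flow. The new ingredient here is a family of states, prepared by a pp-wave, for which two-point functions determine all of them.

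In Sec.~\ref{sec:spectral} we state our assumptions and define $C(r)$. In Sec.~\ref{sec:wave} we compute the null energy along a light ray that crosses a pp-wave, and convert the result into a flat space expectation value. In Sec.~\ref{sec:bounds} we derive (\ref{eq:mainIntro}) and (\ref{eq:gapIntro}), obtain a related bound on the curvature term of \cite{RS}, and compare with free fields. Appendix~\ref{app:switch} justifies a limit taken in Sec.~\ref{sec:wave}, and Appendix~\ref{app:scalar} checks the outcome independently for a free scalar.

\section{Planar entangling surface: spectral functions} \label{sec:spectral}

We consider a unitary, Poincar\'e invariant QFT in $d=3$, $4$ or $5$ dimensions, with coordinates
\be
\dd s^2=-2\,\dd u\,\dd v+\dd y^i \dd y^i~,\qquad i=1,\ldots,d-2~,\qquad r=|y|~.
\ee
We make three assumptions.
\begin{enumerate}
\item[(i)] The theory is a CFT deformed by relevant scalar operators $\mathcal{O}_i$ with couplings $\lambda_i$, and the trace $\Theta=T^\mu{}_\mu$ is a linear combination of the $\lambda_i\mathcal{O}_i$. The largest of their dimensions satisfies $\Delta<(d+2)/2$. Light-cone expansions are governed by the fixed point, up to corrections with positive powers of the couplings, and may be integrated along a complete light ray.
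\item[(ii)] The theory has a mass gap. We denote by $M$ the threshold of $c^{(2)}$, which is at least as large as the gap.
\item[(iii)] The ANEC holds in flat space \cite{Klinkhammer,FLPW,HKT},
\be \label{eq:ANEC}
\E\equiv\int_{-\infty}^{\infty}\dd u\;T_{uu}(u,v=0,y=0)\;\ge\;0~,\qquad \E|0\rangle=0~.
\ee
\end{enumerate}
Since $c^{(0)}\sim\mu^{2\Delta-d-3}$ at large $\mu$, the restriction on $\Delta$ is just the condition that (\ref{eq:area}) converge. It also fixes the improvement ambiguity of $T_{\mu\nu}$, because an improvement would add to $\Theta$ an operator $\del^2\mathcal{O}'$ of dimension at least $(d+2)/2$. Throughout, $\sigma$ denotes the convergent integral (\ref{eq:area}).

At separated points, the Euclidean two-point function has the representation \cite{CFL}
\begin{multline} \label{eq:TT}
\langle T_{\alpha\beta}(x)T_{\rho\lambda}(0)\rangle=\alpha_d\int_0^\infty \dd\mu\,\bigg[\frac{c^{(0)}(\mu)}{(d-1)^2}\,S_{\alpha\beta}S_{\rho\lambda}\\
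+c^{(2)}(\mu)\Big(\frac12 S_{\alpha\rho}S_{\beta\lambda}+\frac12 S_{\alpha\lambda}S_{\beta\rho}-\frac{1}{d-1}S_{\alpha\beta}S_{\rho\lambda}\Big)\bigg]G_d(x,\mu)~.
\end{multline}
Here $S_{\alpha\beta}=\del_\alpha\del_\beta-\delta_{\alpha\beta}\del^2$, $G_d$ is the propagator of a scalar of mass $\mu$ in $d$ dimensions, and
\be
\alpha_d=\frac{\Omega_d}{2^{d-1}(d+1)\Gamma(d)}~.
\ee
The normalization is that of \cite{RS}. Both spectral functions are non-negative, and $c^{(2)}\to\frac{d-1}{d}\,C_T\,\mu^{d-3}$ in the UV.\footnote{In $d=3$ there can also be a parity-odd structure. It adds to the kernel $n$ in (\ref{eq:pp}) a term odd under $y\to-y$, which drops out because we only use even profiles.}

The spin-2 function will enter through a positive kernel on the $(d-2)$-dimensional plane,
\be \label{eq:n}
n(r)=\alpha_d\int_0^\infty \dd\mu\;\mu^4\,c^{(2)}(\mu)\,G_{d-2}(r,\mu)~,\qquad r>0~.
\ee
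Its integral outside a ball is
\be \label{eq:N}
N(r)=\int_{|y|>r}\dd^{d-2}y\;n=\frac{2\alpha_d}{\Gamma(\nu)}\int_0^\infty \dd\mu\;\mu^2c^{(2)}(\mu)\Big(\frac{\mu r}{2}\Big)^{\nu}K_\nu(\mu r)~,\qquad \nu=\frac{d-2}{2}~.
\ee
Inserting the UV form of $c^{(2)}$ gives $N=g_dC_T/r^d$, where
\be \label{eq:gd}
g_d=\frac{2^{d-2}(d-2)\Gamma(d)}{d}\,\alpha_d=\frac{(d-2)\,\Omega_d}{2d(d+1)}~.
\ee
We therefore define the running central charge by
\be \label{eq:C}
C(r)=\frac{r^dN(r)}{g_d}~.
\ee
It tends to $C_T$ at short distances and decays exponentially at long distances. It need not be monotonic.

\section{Deformed geometry: null energy in a pp-wave} \label{sec:wave}

We now use a deformation of the metric to prepare states whose averaged null energy can be computed from (\ref{eq:TT}). We first find the energy-momentum tensor in a pp-wave, then integrate it along a ray that crosses the wave, and finally return to flat space, where (\ref{eq:ANEC}) applies.

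\subsection{The energy-momentum tensor}

Consider the metric
\be \label{eq:Brink}
\dd s^2=-2\,\dd u\,\dd V+\dd Y^i\dd Y^i-2H(u,Y)\,\dd u^2~,
\ee
where $H$ has compact support in $u$, and take the state ahead of the wave to be the vacuum. The linear response to $h_{uu}=-2H$ is given by the retarded continuation of $\frac12\int\langle T_{uu}T_{VV}\rangle\,h_{uu}$. The source does not depend on $V$. Hence $S_{VV}$ gives zero, $S_{uV}$ gives $\mu^2$ up to contact terms, and the propagator becomes $(\mu^2-\nabla_Y^2)^{-1}$. Only the spin-2 part of (\ref{eq:TT}) survives, and
\be \label{eq:pp}
\langle T_{uu}(u,Y)\rangle=-\int \dd^{d-2}Y'\;n(|Y-Y'|)\,H(u,Y')+\text{local terms}~.
\ee
The local terms define the integral at $Y'=Y$, and involve only $H$ and its derivatives at that point.

There is no correction to (\ref{eq:pp}) at second order in $H$. The argument is a version of the familiar one for plane waves \cite{Gibbons,Deser,HS}. The charge associated with the null Killing vector $\del_V$ is conserved, and in flat space it vanishes only on the vacuum. The state behind any pulse is thus the vacuum again, so that an earlier pulse has no effect on a later measurement. Together with causality, this implies that the second-order kernel is supported where both sources have the same value of $u$ as the measurement. The response therefore contains $H$ and a finite number of its $u$ derivatives at a single value of $u$. Under a boost in the $(u,V)$ plane, both $T_{uu}$ and $H$ transform like $\del_u^2$. A term quadratic in $H$ would need a negative number of $u$ derivatives, and so it is absent.

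\subsection{A ray through the wave}

Let $\chi(u)$ be a smooth function of compact support, and let
\be
f(Y)=\tfrac12 Y^2+b(|Y|)~,
\ee
where $b$ is smooth and vanishes both near the origin and at large radius. We choose
\be \label{eq:H}
H=-\ddot\chi\,f-\tfrac12\dot\chi^2\,|\nabla f|^2~.
\ee
Let $\Phi_t$ be the flow generated by $\nabla f$, and change coordinates according to
\be
Y=\Phi_{\chi(u)}(y)~,\qquad V=v+\dot\chi\,f(Y)~.
\ee
Substitution in (\ref{eq:Brink}) gives $-2\,\dd u\,\dd v+(\dd Y-\dot\chi\nabla f\,\dd u)^2$, that is,
\be \label{eq:comoving}
\dd s^2=-2\,\dd u\,\dd v+\gamma_{ij}\,\dd y^i\dd y^j~,\qquad \gamma_{ij}=\big(\Phi_{\chi(u)}^*\delta\big)_{ij}=\delta_{ij}+2\chi\,\del_i\del_jf+O(\chi^2)~.
\ee
Outside the support of $\chi$ this is the flat metric in its original coordinates. The line $v=y=0$, or equivalently $V=Y=0$, is a complete null geodesic that crosses the wave.

Near this line $\gamma_{ij}=e^{2\chi}\delta_{ij}$. Introducing $\dd\tilde u=e^{-2\chi}\dd u$, we write the full metric as $g=e^{2\chi}\hat g$, with
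\be
\hat g=-2\,\dd\tilde u\,\dd v+e^{-2\chi}\gamma_{ij}\,\dd y^i\dd y^j~.
\ee
The metric $\hat g$ is exactly flat in a tube $r<r_0$ around the ray, and it is flat everywhere if $b=0$. The response to a variation of $\hat g$ at fixed Weyl factor is $\hat T_{\mu\nu}=e^{(d-2)\chi}T_{\mu\nu}$. Its null average is
\be \label{eq:weighted}
\int \dd\tilde u\;\hat T_{\tilde u\tilde u}=\int \dd u\;e^{d\chi}\,T_{uu}~.
\ee
This weight is the one that appears in the conformally invariant form of the ANEC \cite{IIM,Rosso}.

The local terms in (\ref{eq:pp}) do not depend on $b$, since $b$ vanishes near the ray. The $b$-dependent part of $-H$ is $\ddot\chi\,b+\dot\chi^2\big(rb'+\frac12b'^2\big)$. Inserting it into (\ref{eq:pp}) and (\ref{eq:weighted}), and integrating the first term by parts in $u$, we find to second order in $\chi$
\be \label{eq:bterms}
\int \dd\tilde u\;\langle\hat T_{\tilde u\tilde u}\rangle\Big|_{b\text{-dependent}}=\int \dd u\,\dot\chi^2\int \dd^{d-2}y\;n(r)\Big(rb'-d\,b+\tfrac12b'^2\Big)~.
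\ee

\subsection{Return to flat space}

To apply (\ref{eq:ANEC}), we switch the background off just before it reaches the ray. Let $s(x)$ be a smooth monotonic function equal to $1$ for $x<-1$ and to $0$ for $x>-1/2$. In the coordinates $(\tilde u,v,y)$ we take
\be \label{eq:switched}
g_\epsilon=e^{2s_1\chi}\big[\eta+s_2\,(\hat g-\eta)\big]~,\qquad s_a=s(v/\epsilon_a)~.
\ee
The sources are turned on adiabatically at large negative $v$ and at large $r$, which the gap allows. The metric (\ref{eq:switched}) is flat near $v=0$ and to its future, so it prepares a state of the flat space theory. The first-order correction to this state is
\be \label{eq:Psi}
|\Psi\rangle=i\int \dd^dx\;\chi(u)\,\big(s_1\,\Theta+s_2\,\del_i\del_jb\;T_{ij}\big)|0\rangle~.
\ee
Since $\E$ annihilates the vacuum, the leading term in its expectation value is $\langle\Psi|\E|\Psi\rangle$. This is a non-negative quadratic polynomial in $b$.

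We now send $\epsilon_1\to0$ and then $\epsilon_2\to0$. In Appendix~\ref{app:switch} we show, using assumption (i), that the terms containing $b$ tend to (\ref{eq:bterms}). The weighted integral appears because $\hat T_{\mu\nu}$ is insensitive to a Weyl factor at the UV fixed point, up to the anomaly, and so does not jump when the factor is removed quickly.

The term without $b$ can be computed directly. For $b=0$ the state is invariant under translations in $y$, so $\langle\Psi|\E|\Psi\rangle$ is its null momentum per unit transverse area. Let $\omega$ and $\omega'$ be the momenta conjugate to $u$ and $v$. The trace of (\ref{eq:TT}) gives $\langle\Theta\Theta\rangle=\alpha_d\int\dd\mu\,\mu^4c^{(0)}G_d$, and therefore
\be
\langle\Psi|\E|\Psi\rangle\big|_{b=0}=\alpha_d\int \dd\mu\,\mu^4c^{(0)}(\mu)\int_{\omega,\,\omega'>0}\frac{\dd\omega\,\dd\omega'}{(2\pi)^2}\;\omega\,|\tilde\chi(\omega)|^2\,|\tilde s_1(\omega')|^2\;2\pi\,\delta(2\omega\omega'-\mu^2)~.
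\ee
Monotonicity of $s$ implies $|\tilde s_1(\omega')|\le1/\omega'$, and this bound is approached as $\epsilon_1\to0$. By dominated convergence,
\be \label{eq:b0}
\langle\Psi|\E|\Psi\rangle\big|_{b=0}\;\to\;\alpha_d\int \dd\mu\,c^{(0)}(\mu)\int \dd u\,\dot\chi^2~.
\ee
The integral of $c^{(0)}$ is the one in the area term (\ref{eq:area}). Adding (\ref{eq:bterms}) and (\ref{eq:b0}), we obtain $\langle\Psi|\E|\Psi\rangle\to Q[b]\int\dd u\,\dot\chi^2$, where
\be \label{eq:Q}
Q[b]=\frac{(d-1)(d-2)}{2\pi}\,\sigma+\int \dd^{d-2}y\;n(r)\Big(rb'-d\,b+\tfrac12b'^2\Big)~.
\ee
The ANEC requires $Q[b]\ge0$ for every $b$.

\section{Bounds on the area term} \label{sec:bounds}

In the previous section we reduced the ANEC to a condition that involves only the two spectral functions. We now extract its consequences. No further physical input is needed.

\subsection{General case}

Define the radial density $\varrho=-N'=\Omega_{d-2}\,r^{d-3}n>0$. An integration by parts gives $\int\varrho\,b=\int Nb'$, so that
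\be
Q[b]=\frac{(d-1)(d-2)}{2\pi}\,\sigma+\int_0^\infty \dd r\,\Big[(r\varrho-d\,N)\,b'+\tfrac12\varrho\,b'^2\Big]~.
\ee
The derivative $b'$ may be any smooth function of compact support in $(0,\infty)$. Indeed, $b$ can be brought back to zero at an arbitrarily large radius, where $\varrho$ and $N$ are exponentially small. We take $b'=-(r\varrho-d\,N)/\varrho$ multiplied by a smooth cutoff with values in $[0,1]$, and let the cutoff increase to $1$. Then $Q\ge0$ gives
\be \label{eq:I}
\frac{(d-1)(d-2)}{\pi}\,\sigma\;\ge\;I\equiv\int_0^\infty \dd r\,\frac{(r\varrho-d\,N)^2}{\varrho}~.
\ee
From (\ref{eq:C}) we have
\be \label{eq:rhoC}
r\varrho-d\,N=-g_d\,r^{1-d}\,C'~,\qquad \varrho=g_d\,r^{-d-1}\,(d\,C-rC')~.
\ee
Substituting these into (\ref{eq:I}) yields our main result,
\be \label{eq:main}
\sigma\;\ge\;\kappa_d\int_0^\infty\frac{\dd r}{r^{d-1}}\;\frac{(rC')^2}{d\,C-rC'}~,\qquad \kappa_d=\frac{\pi\,\Omega_d}{2d(d^2-1)}~.
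\ee
The denominator is positive by (\ref{eq:rhoC}). The left hand side depends only on $c^{(0)}$ and the right hand side only on $c^{(2)}$, so the two functions cannot be chosen independently.

\subsection{Running of the central charge}

We next ask how far $C$ can run within a given distance. Introduce the local decay length $\ell=N/\varrho$, in terms of which $I=\int\dd r\,\varrho\,(r-d\,\ell)^2$. For any function $P(r)$,
\be \label{eq:calib}
\varrho\,(r-d\,\ell)^2+(NP)'=\varrho\,\big[(r-d\,\ell)^2-P+\ell P'\big]~.
\ee
Whenever the bracket is non-negative, the integrand of $I$ is bounded below by a total derivative.

Take $P=r^2-w^2$, where $w(r)$ solves $ww'=d\,w-(d-1)r$. Then $P'=2d(r-w)$, and the bracket equals $(w-d\,\ell)^2$. The differential equation has the solutions
\be \label{eq:w}
r-w=a\,\big[(d-1)r-w\big]^{d-1}~,
\ee
with $a$ constant. In terms of $\theta=w/r$ this reads $a\,r^{d-2}=(1-\theta)/(d-1-\theta)^{d-1}$. The right hand side is strictly decreasing on $0<\theta<d-1$ and vanishes at $\theta=1$. For any $R>0$ and any $\theta$ in this range, there is therefore a solution on $(0,R]$ with $w(R)=\theta R$ and with $w/r\to1$ at the origin. Near the origin $P\simeq2a(d-2)^{d-1}r^d$, so $NP$ has a finite limit proportional to $C_T$. Integrating (\ref{eq:calib}), we find
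\be \label{eq:inner}
\int_0^R\dd r\,\varrho\,(r-d\,\ell)^2\;\ge\;g_d\,\frac{1-\theta}{R^{d-2}}\bigg[2\Big(\frac{d-2}{d-1-\theta}\Big)^{d-1}C_T-(1+\theta)\,C(R)\bigg]~.
\ee
Combining this with (\ref{eq:I}) gives
\be \label{eq:running}
\sigma R^{d-2}\;\ge\;\kappa_d\,(1-\theta)\bigg[2\Big(\frac{d-2}{d-1-\theta}\Big)^{d-1}C_T-(1+\theta)\,C(R)\bigg]~.
\ee
For $\theta<1$ this is a lower bound on $C(R)$, and for $\theta>1$ it is an upper bound. Taking $\theta$ near $1$ shows that $C(R)/C_T$ stays close to one, uniformly over all theories, as long as $R^{d-2}\ll C_T/\sigma$.

\subsection{Mass gap}

The gap limits the decay length. By (\ref{eq:N}), a single mass $\mu$ gives $\ell=K_\nu(\mu r)/\big(\mu K_{\nu-1}(\mu r)\big)$. For $d=3,4,5$ we have
\be
\frac{K_\nu(x)}{K_{\nu-1}(x)}\le1+\frac{d-3}{2x}~.
\ee
This is an equality for $d=3$ and $d=5$. For $d=4$ it is the statement that $\sqrt{x}\,e^xK_0(x)$ is increasing. Since $N$ and $\varrho$ are positive superpositions of masses $\mu\ge M$, it follows that
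\be
\ell(r)\le\frac1M\Big(1+\frac{d-3}{2Mr}\Big)~.
\ee
Hence
\be \label{eq:L}
\ell(r)\le L\qquad\text{for}\qquad r\ge r_*\equiv\frac{d^2-d+1}{d-1}\,L~,
\ee
provided we choose $ML=1$, $10/9$ and $7/6$ for $d=3$, $4$ and $5$, respectively.

In the region $r\ge r_*$ we use (\ref{eq:calib}) with
\be
P=r^2-2(d-1)Lr+(d^2-2d+2)L^2~.
\ee
The bracket factorizes as
\be
(L-\ell)\,\big[2(d-1)r-d^2\ell-(d^2-2d+2)L\big]~,
\ee
and both factors are non-negative by (\ref{eq:L}). Since $NP$ vanishes at infinity and $P(r_*)=r_*^2-d^2L^2$, we get
\be \label{eq:outer}
\int_{r_*}^\infty \dd r\,\varrho\,(r-d\,\ell)^2\;\ge\;N(r_*)\,\big(r_*^2-d^2L^2\big)~.
\ee
We add this to (\ref{eq:inner}) with $R=r_*$ and $\theta=d\,L/r_*$. The terms containing $C(r_*)$ cancel. Using $(1-\theta)r_*=L/(d-1)$ and $(d-1-\theta)r_*=(d-1)^2L$, we arrive at
\be \label{eq:gap}
\sigma\;\ge\;\kappa_d\,\frac{2(d-2)^{d-1}}{(d-1)^{2d-1}}\;\frac{C_T}{L^{d-2}}~.
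\ee
For $d=3$ and $d=4$ this is (\ref{eq:gapIntro}), and for $d=5$ it gives $\sigma\ge1.3\times10^{-4}\,C_TM^3$. In four dimensions $C_T=40c/\pi^4$, where $c$ is the UV Weyl anomaly coefficient, and the bound becomes $\sigma\ge8cM^2/(2025\pi)$.

\subsection{Curvature term}

There is also a bound that makes no reference to the value of the gap. From (\ref{eq:rhoC}),
\be
\int_0^\infty \dd r\,(r\varrho-d\,N)\,r^{d-1}=g_d\,C_T~.
\ee
The Cauchy--Schwarz inequality then gives $I\int\dd r\,\varrho\,r^{2d-2}\ge g_d^2C_T^2$. The remaining integral is a moment of (\ref{eq:n}), which is obtained by expanding $(q^2+\mu^2)^{-1}$ in the transverse momentum $q$,
\be
\int_0^\infty \dd r\,\varrho\,r^{2d-2}=\alpha_d\,\frac{4^{d-1}\,\Gamma(d)\,\Gamma(\frac{3d}{2}-2)}{\Gamma(\frac d2-1)}\int_0^\infty \dd\mu\,\frac{c^{(2)}(\mu)}{\mu^{2d-4}}~.
\ee
The left hand side of (\ref{eq:I}) equals $2\alpha_d\int\dd\mu\,c^{(0)}$. Using (\ref{eq:gd}), we conclude that
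\be \label{eq:product}
\int_0^\infty \dd\mu\;c^{(0)}(\mu)\,\int_0^\infty \dd\mu\,\frac{c^{(2)}(\mu)}{\mu^{2d-4}}\;\ge\;\frac{(d-2)^2\,\Gamma(d)\,\Gamma(\frac d2-1)}{8d^2\,\Gamma(\frac{3d}{2}-2)}\;C_T^2~.
\ee
The coefficient is $1/27$ for $d=3$ and $1/32$ for $d=4$.

In three dimensions both factors appear in the entropy. At first order in the background curvature, the spin-2 contribution found in \cite{RS} is
\be
\delta S=\beta\int_\Sigma\Big(\tfrac12\delta^{ac}\delta^{bd}R_{abcd}-\delta^{ac}\delta^{ij}R_{iajc}\Big)~,\qquad \beta=\frac{\pi^2}{8}\int_0^\infty\frac{\dd\mu}{\mu^2}\,c^{(2)}(\mu)~,
\ee
where the indices $a,b,c,d$ are normal to $\Sigma$. Since $\sigma=\frac{\pi^2}{8}\int\dd\mu\,c^{(0)}$ for $d=3$, (\ref{eq:product}) becomes
\be \label{eq:sigmabeta}
\sigma\,\beta\;\ge\;\frac{\pi^4}{1728}\,C_T^2~.
\ee
The area and curvature coefficients of a gapped theory thus cannot both be small.

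\subsection{Dirac fermion}

For a Dirac field of mass $m$ in $d=3$ we have $\Delta=2$, $M=2m$ and $C_T=3/(16\pi^2)$. Above threshold the spectral functions are \cite{CFL,RS}
\be
c^{(0)}=\frac{2m^2}{\pi^2\mu^2}\Big(1-\frac{4m^2}{\mu^2}\Big)~,\qquad c^{(2)}=\frac{1}{8\pi^2}\Big(1-\frac{16m^4}{\mu^4}\Big)~.
\ee
They give $\sigma=m/12$ and $\beta=1/(160m)$. The bounds (\ref{eq:gap}) and (\ref{eq:sigmabeta}) require $\sigma\ge m/512$ and $\sigma\beta\ge1/49152$, and both are satisfied.

\subsection{Scalar}

For a free scalar, assumption (i) selects the improved energy-momentum tensor, with $\Theta=-m^2\phi^2$ and $\Delta=d-2$.\footnote{The entropy of a free scalar also admits a boundary term proportional to $\langle\phi^2\rangle$, whose coefficient depends on how the entropy is defined \cite{CMT}. It is not included in $\sigma$.} Here $M=2m$ and $C_T=d/((d-1)\Omega_d^2)$, and above threshold \cite{CFL}
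\be \label{eq:cS}
c^{(0)}=\frac{8(d^2-1)}{\Omega_d^2}\,m^4\mu^{d-7}\Big(1-\frac{4m^2}{\mu^2}\Big)^{\frac{d-3}{2}}~,\qquad c^{(2)}=\frac{\mu^{d-3}}{\Omega_d^2}\Big(1-\frac{4m^2}{\mu^2}\Big)^{\frac{d+1}{2}}~.
\ee
In $d=3$ we find $\sigma=m/48$ and $\beta=1/(480m)$, while the bounds require $\sigma\ge m/1024$ and $\sigma\beta\ge1/196608$. In $d=4$ we find $\sigma=m^2/(144\pi)$, while (\ref{eq:gap}) requires $\sigma\ge4m^2/(30375\pi)$.

Any number of copies of a free field has the same ratio $\sigma/(C_TM^{d-2})$. The powers of $C_T$ and $M$ in (\ref{eq:gap}) therefore cannot be improved. In three dimensions, the scalar shows that the best constants exceed those in (\ref{eq:gap}) and (\ref{eq:sigmabeta}) by at most factors of $22$ and $9$, respectively.

\section{Discussion}

In Sec.~\ref{sec:wave} we used the linearity of the energy-momentum tensor in a pp-wave to find a family of states whose averaged null energy is fixed by two-point functions. One term in the answer is the area coefficient of \cite{RS}. The others depend only on the spin-2 spectral function. In Sec.~\ref{sec:bounds} we showed that positivity of the sum gives a lower bound on the area term, in terms of the running of the central charge, the gap, or the curvature coefficient.

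The bound (\ref{eq:gap}) has two other readings. It is an upper bound on the gap, $M^{d-2}\lesssim\sigma/C_T$. Also, $-\sigma$ is the two-point function term in the Adler--Zee formula for the change in $1/(4G)$ along the flow \cite{CMT}. The magnitude of this term must then grow at least linearly with the number of degrees of freedom that become massive. This is the scaling expected from counting species at weak coupling \cite{Dvali}, obtained here at arbitrary coupling.

Several questions remain open. We do not know the optimal constants. For $\Delta\ge(d+2)/2$ the integral of $c^{(0)}$ diverges and our inequalities give no information, so it would be useful to have a version in which that integral is cut off at the scale $1/r$. The estimates of Appendix~\ref{app:switch} extend (\ref{eq:main}) to $d\ge6$ when the product of two energy-momentum tensors contains no operator of twist at most $d-4$ other than the identity, but we have not treated the general case. Finally, we used the gap to turn on the sources adiabatically. We expect (\ref{eq:main}) to hold for flows that end in a CFT as well, although this requires an analysis of the IR limit that we have not carried out.

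\appendix

\section{Switching off the background} \label{app:switch}

In this appendix we show that the $b$-dependent part of $\langle\E\rangle$ in the metric (\ref{eq:switched}) tends to (\ref{eq:bterms}). We work to second order in $\chi$. The function $\chi$ is supported in $|u|<u_0$, and $\hat g-\eta$ is supported in $r\ge r_0$.

We need the scaling of the light-cone expansion. Suppose that two operators are separated by a fixed amount along one null direction, by an amount of order $\epsilon$ along the other, and by an amount of order $\sqrt\epsilon$ in $y$. Then
\be \label{eq:LC}
\mathcal{O}_1\,\mathcal{O}_2\;\sim\;\sum_\tau\epsilon^{(\tau-\tau_1-\tau_2)/2}\;\mathbb{O}_\tau~.
\ee
Here $\tau$ is the collinear twist, that is, the UV dimension minus the boost weight, and $\mathbb{O}_\tau$ is an operator of twist $\tau$ smeared along the null segment. The exponent follows by combining a dilatation with a boost, so contact terms obey the same rule. Further powers of the relevant couplings only increase it. The identity does not contribute to connected three-point functions, and unitarity implies that every other operator has
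\be \label{eq:twist}
\tau\ge\frac{d-2}{2}~.
\ee

We first take $\epsilon_1\to0$ at fixed $\epsilon_2$, and compare with the geometry in which the Weyl factor is not switched off. In terms of $\hat g$ and $\hat T_{\mu\nu}$, a Weyl factor amounts to the position-dependent couplings $\lambda_i\,e^{(d-\Delta_i)s_1\chi}$, together with local c-number terms. The c-number terms do not affect the state, and on the ray they do not depend on $b$. The two geometries therefore differ by the response of $\E$ to the source $(1-s_1)\chi\,\Theta$, evaluated in the state prepared by $b$. That state is independent of $\epsilon_1$. Causality confines the source to $-\epsilon_1<v\le0$ and to $r$ of order $\sqrt{\epsilon_1}$, a region whose volume scales as $\epsilon_1^{d/2}$. By assumption (i) we may apply (\ref{eq:LC}) along the ray, with $\tau_1\le\Delta$ for $\Theta$ and $\tau_2=d-2$ for $T_{uu}$. The difference is at most of order
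\be
\epsilon_1^{\,d/2}\;\epsilon_1^{(\tau-\Delta-d+2)/2}=\epsilon_1^{(\tau+2-\Delta)/2}~.
\ee
This vanishes by (\ref{eq:twist}) and $\Delta<(d+2)/2$. The same window of dimensions appears in the null limit of \cite{CTTrel}.

We are left with a metric that differs from the pp-wave only for $v>-\epsilon_2$, $r\ge r_0$ and $|u|<u_0$. This region can influence a point of the ray only if
\be
u\ge U\equiv\frac{r_0^2}{2\epsilon_2}-u_0~.
\ee
For $u<U$ the energy-momentum tensor thus has its pp-wave value. When $\epsilon_2$ is small this range contains the entire wave, and it contributes exactly (\ref{eq:bterms}).

It remains to estimate the tail $u>U$. We boost to $u'=\epsilon_2u$ and $v'=v/\epsilon_2$, so that
\be \label{eq:tail}
\int_U^\infty \dd u\,\langle T_{uu}\rangle=\epsilon_2\int_{\epsilon_2U}^\infty \dd u'\,\langle T_{u'u'}\rangle~.
\ee
The lower limit tends to $r_0^2/2$. The operators $\Theta$ and $T_{ij}$ are invariant under this boost. Their sources now occupy the thin slab $|u'|<\epsilon_2u_0$, with fixed amplitudes and fixed profiles in $v'$ and $y$, and the measurement is made at a finite distance from the slab. Each of the two integrals across the slab gives a factor of $\epsilon_2$. Configurations in which the two sources are well separated in $y$ therefore contribute $O(\epsilon_2^3)$ to (\ref{eq:tail}).

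The only enhancement comes from sources that are nearly null separated along $v'$. This requires a transverse separation of order $\sqrt{\epsilon_2}$, which gives a factor $\epsilon_2^{(d-2)/2}$ from the measure. We apply (\ref{eq:LC}) with twist $d$ for $T_{ij}$ and at most $\Delta$ for $\Theta$. The terms quadratic and linear in $b$ are then at most of order
\be
\epsilon_2^{(\tau+4-d)/2}\qquad\text{and}\qquad\epsilon_2^{(\tau+4-\Delta)/2}~,
\ee
respectively. These estimates include the second-order contact vertices. By (\ref{eq:twist}), the first exponent is at least $(6-d)/4$ and the second is greater than $1$. The tail therefore vanishes for $d\le5$.

\section{Null energy for a free scalar} \label{app:scalar}

In this appendix we verify (\ref{eq:Q}) for a free massive scalar by computing $\langle\Psi|\E|\Psi\rangle$ directly, with a sharp cutoff at $v=0$. The computation makes no use of the pp-wave or of Appendix~\ref{app:switch}.

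On shell, $\Theta=-m^2\phi^2$ and
\be
T_{ij}=\del_i\phi\,\del_j\phi-\tfrac14\delta_{ij}\,\del^2\phi^2-\xi\,(\del_i\del_j-\delta_{ij}\del^2)\phi^2~.
\ee
In (\ref{eq:Psi}), the part of $\del^2$ that contains $\del_v$ integrates to an operator on the plane $v=0$ away from the ray. It commutes with $\E$ and can be dropped. The rest of the improvement term vanishes when integrated against $\del_i\del_jb$.

The state contains two particles. Let their null momenta be $x\omega$ and $\bar x\omega$, with $\bar x=1-x$, and let their transverse momenta be $q-k$ and $k$. Define
\be
A=(q-k)^2+m^2~,\qquad B=k^2+m^2~,\qquad D=\bar xA+xB~.
\ee
The vertices for $\Theta$ and $\del_i\del_jb\,T_{ij}$ are $-2m^2$ and $-\frac12(A-B)^2\,\tilde b(q)$. Up to a phase, the integral over $v<0$ gives a factor $1/\omega'=2\omega x\bar x/D$. The operator $\E$ measures the null momentum of a particle at $y=0$. Using the one-particle measure $\dd p/(4\pi p)$ for the null momenta, we obtain
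\be \label{eq:Qfree}
Q[b]=\frac{1}{16\pi}\int_0^1\dd x\,x^2\bar x\int_k\,\bigg|\frac{4m^2}{B}+\int_q\frac{(A-B)^2}{D}\,\tilde b(q)\bigg|^2~,
\ee
where $\int_k=\int\dd^{d-2}k/(2\pi)^{d-2}$.

Since $b$ vanishes near the origin, the integral of $\tilde b(q)$ against any polynomial is zero. We write $\simeq$ for equality up to such terms, and define intermediate integrals by dimensional regularization. The Fourier transform of $n$ is the one-loop spin-2 form factor, whose spectral function is (\ref{eq:cS}),
\be \label{eq:nfree}
\tilde n(q)\simeq\frac{\Gamma(-d/2)}{(4\pi)^{d/2}}\int_0^1\dd x\,(m^2+x\bar x\,q^2)^{d/2}\simeq\frac{1}{4\pi}\int_0^1\dd x\int_kD\log D~.
\ee

The term in (\ref{eq:Qfree}) without $b$ is $\frac{m^4}{12\pi}\int_kB^{-2}$. It equals $m/(48\pi)$ in $d=3$ and $m^2/(48\pi^2)$ in $d=4$, in agreement with the first term of (\ref{eq:Q}).

For the linear term we use $\bar x(A-B)=D-B$ and $\del_xD=B-A$, which give
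\be
\int_k\int_0^1\dd x\,x^2\bar x\,\frac{(A-B)^2}{BD}\simeq\int_k\int_0^1\dd x\,x^2\,\del_x\log D\simeq-\int_k\int_0^1\dd x\,\log D\simeq-4\pi\,\frac{\del\tilde n}{\del m^2}~.
\ee
In the second step we integrated by parts and used the symmetry $x\leftrightarrow\bar x$ of the $k$ integral. The linear term is thus $-\int\dd^{d-2}y\;b\,m\del_mn$. By dimensional analysis $m\del_mn=(r\del_r+2d-2)\,n$. An integration by parts gives $\int\dd^{d-2}y\,n\,(rb'-d\,b)$, as in (\ref{eq:Q}).

The quadratic term is $\frac{1}{16\pi}\int_q\int_{q'}\tilde b(q)\,\tilde b(q')^*X$, where primes denote $q\to q'$ and
\be
X=\int_k\int_0^1\dd x\,x^2\bar x\,\frac{(A-B)^2(A'-B)^2}{DD'}~.
\ee
Using $D-D'=\bar x(A-A')$, and discarding terms that are polynomial in $q$ or in $q'$, we get
\be
X\simeq-\int_k\frac{F(A)-F(A')}{A-A'}~,\qquad F(A)=\int_0^1\dd x\,\frac{x^2(A-B)^4}{D}\simeq A^2(A-B)\log A~.
\ee
We write the difference quotient as the integral of $\dd F/\dd A$ at $A_t=tA+(1-t)A'$,
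\be
X\simeq\int_0^1\dd t\int_k\big(2A_tB-3A_t^2\big)\log A_t~.
\ee
After a shift of $k$ we have $A_t=k^2+m^2+t(1-t)p^2$, with $p=q-q'$. Symmetry under $k\to-k$ and $t\to1-t$ then allows the replacement $B\to A_t+q\cdot q'+\frac12(1-2t)^2p^2$. Hence
\be
X\simeq\int_0^1\dd t\int_k\Big[2\,q\cdot q'\,A_t+(1-2t)^2p^2A_t-A_t^2\Big]\log A_t~.
\ee
Up to polynomials, the last two terms form the total derivative $\frac12\del_t\big[(1-2t)A_t^2\log A_t\big]$, whose boundary values are independent of $q$ and $q'$. Comparing the first term with (\ref{eq:nfree}) gives $X\simeq8\pi\,q\cdot q'\,\tilde n(q-q')$. The quadratic term is therefore $\frac12\int\dd^{d-2}y\,n\,b'^2$, which completes the check of (\ref{eq:Q}).

\begin{thebibliography}{99}

\bibitem{Bombelli} L.~Bombelli, R.~K.~Koul, J.~Lee and R.~D.~Sorkin, ``Quantum source of entropy for black holes,'' Phys.\ Rev.\ D {\bf 34} (1986) 373.

\bibitem{Srednicki} M.~Srednicki, ``Entropy and area,'' Phys.\ Rev.\ Lett.\ {\bf 71} (1993) 666.

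\bibitem{HW} M.~P.~Hertzberg and F.~Wilczek, ``Some calculable contributions to entanglement entropy,'' arXiv:1007.0993.

\bibitem{RS} V.~Rosenhaus and M.~Smolkin, ``Entanglement entropy, planar surfaces, and spectral functions,'' arXiv:1407.2891.

\bibitem{CMT} H.~Casini, F.~D.~Mazzitelli and E.~Test\'e, ``Area terms in entanglement entropy,'' arXiv:1412.6522.

\bibitem{Adler} S.~L.~Adler, ``Einstein gravity as a symmetry-breaking effect in quantum field theory,'' Rev.\ Mod.\ Phys.\ {\bf 54} (1982) 729.

\bibitem{Zee} A.~Zee, ``Spontaneously generated gravity,'' Phys.\ Rev.\ D {\bf 23} (1981) 858.

\bibitem{CFL} A.~Cappelli, D.~Friedan and J.~I.~Latorre, ``$c$-theorem and spectral representation,'' Nucl.\ Phys.\ B {\bf 352} (1991) 616.

\bibitem{CTTholo} H.~Casini, E.~Test\'e and G.~Torroba, ``Holographic RG flows, entanglement entropy and the sum rule,'' arXiv:1510.02103.

\bibitem{BCS} O.~Ben-Ami, D.~Carmi and M.~Smolkin, ``Renormalization group flow of entanglement entropy on spheres,'' arXiv:1504.00913.

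\bibitem{CH} H.~Casini and M.~Huerta, ``On the RG running of the entanglement entropy of a circle,'' arXiv:1202.5650.

\bibitem{CTTrel} H.~Casini, E.~Test\'e and G.~Torroba, ``Relative entropy and the RG flow,'' arXiv:1611.00016.

\bibitem{HMa} T.~Hartman and G.~Mathys, ``Averaged null energy and the renormalization group,'' arXiv:2309.07230.

\bibitem{HM2d} T.~Hartman and G.~Mathys, ``Null energy constraints on two-dimensional RG flows,'' arXiv:2310.15217.

\bibitem{HMc} T.~Hartman and G.~Mathys, ``Light-ray sum rules and the $c$-anomaly,'' arXiv:2405.10137.

\bibitem{HMS} T.~Hartman, G.~Mathys and A.~Stergiou, ``A positive metric on four-dimensional QFTs,'' arXiv:2611.23370.

\bibitem{CMTur} C.~C\'ordova, J.~Maldacena and G.~J.~Turiaci, ``Bounds on OPE coefficients from interference effects in the conformal collider,'' arXiv:1710.03199.

\bibitem{Klinkhammer} G.~Klinkhammer, ``Averaged energy conditions for free scalar fields in flat spacetime,'' Phys.\ Rev.\ D {\bf 43} (1991) 2542.

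\bibitem{FLPW} T.~Faulkner, R.~G.~Leigh, O.~Parrikar and H.~Wang, ``Modular Hamiltonians for deformed half-spaces and the averaged null energy condition,'' arXiv:1605.08072.

\bibitem{HKT} T.~Hartman, S.~Kundu and A.~Tajdini, ``Averaged null energy condition from causality,'' arXiv:1610.05308.

\bibitem{Gibbons} G.~W.~Gibbons, ``Quantized fields propagating in plane-wave spacetimes,'' Commun.\ Math.\ Phys.\ {\bf 45} (1975) 191.

\bibitem{Deser} S.~Deser, ``Plane waves do not polarize the vacuum,'' J.\ Phys.\ A {\bf 8} (1975) 1972.

\bibitem{HS} G.~T.~Horowitz and A.~R.~Steif, ``Spacetime singularities in string theory,'' Phys.\ Rev.\ Lett.\ {\bf 64} (1990) 260.

\bibitem{IIM} N.~Iizuka, A.~Ishibashi and K.~Maeda, ``Conformally invariant averaged null energy condition from AdS/CFT,'' arXiv:1911.02654.

\bibitem{Rosso} F.~Rosso, ``Global aspects of conformal symmetry and the ANEC in dS and AdS,'' arXiv:1912.08897.

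\bibitem{Dvali} G.~Dvali, ``Black holes and large $N$ species solution to the hierarchy problem,'' arXiv:0706.2050.

\end{thebibliography}
\end{document}
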